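\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{{\rm d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bs}{{\bf s}}
\newcommand{\one}{{\bf 1}}
\newcommand{\vk}{\varkappa}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\fp}{{\rm f.p.}\!\int_\infty^0}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
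\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{The Extended Toda Hierarchy as a Reduction\\ of the KP Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang and Zhou proved that a tau-function of the extended Toda hierarchy (ETH) is a KP tau-function when its
logarithmic times are held fixed. Using periods of rational differentials and the Fay identity, we show that
the whole tau-function, logarithmic times included, becomes a single KP tau-function after a Gaussian
normalization and a linear substitution that loses no information. We also prove the converse. Both
directions hold for all formal solutions of the extended bigraded Toda hierarchy. We obtain a determinantal
formula for the logarithmic derivatives in all the times, and we characterize the KP tau-functions coming from
the ETH by their affine coordinates, which solves a problem left open by Yang and Zhou. The Gromov--Witten
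partition function of $\bP^1$ serves as an example.

\medskip\noindent
{\it Key words:} extended Toda hierarchy; bigraded Toda hierarchy; KP hierarchy; Fay identity; affine
coordinates; Gromov--Witten invariant

\noindent
{\it 2020 Mathematics Subject Classification:} 37K10; 14N35; 53D45
\end{abstract}

\section{Introduction}

The extended Toda hierarchy (ETH) consists of the flows of the Toda lattice and a second family of flows,
called logarithmic. Yang and Zhou~\cite{YZ} proved that its tau-functions solve the Kadomtsev--Petviashvili (KP)
hierarchy in the first family of times, with the logarithmic times as parameters. They left open the problem of
deciding which KP tau-functions occur. We show here that the entire ETH, and more generally the extended
bigraded Toda hierarchy, is \emph{equivalent} to an explicit reduction of the KP hierarchy. The proof has two
ingredients: a description of all the flows as periods of one flow with values in rational differentials, and
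a reconstruction of the Lax operator from the Fay identity.

Write $\bT=(T_1,T_2,\dots)$ and $[\vk]=(\vk,\vk^2/2,\vk^3/3,\dots)$. A power series $\tau(\bT)$ with invertible
constant term is a {\it KP tau-function} if and only if it satisfies the {\it Fay identity}
\begin{equation}\label{Fay}
\sum_{{\rm cyc}(1,2,3)}(\vk_0-\vk_1)(\vk_2-\vk_3)\,\tau(\bT+[\vk_0]+[\vk_1])\,\tau(\bT+[\vk_2]+[\vk_3])=0,
\end{equation}
where the sum is over the cyclic permutations of $1,2,3$; see~\cite[Appendix~B]{TT}.

Fix $M,N\ge1$, let $\Lambda={\rm e}^{\e\p_x}$, and consider the {\it Lax operator}
\[
L=\sum_{j=-N}^{M}u_j\Lambda^j=P\Lambda^MP^{-1}=Q\Lambda^{-N}Q^{-1},\qquad u_M=1,
\]
where $P=1+\sum_{k<0}P_k\Lambda^k$ and $Q=\sum_{k\ge0}Q_k\Lambda^k$. Put
\[
\cL=P\Lambda P^{-1},\qquad \bar\cL=Q\Lambda^{-1}Q^{-1},\qquad 2\log L=P\e\p_xP^{-1}-Q\e\p_xQ^{-1}.
\]
Let $\kappa=\frac1M+\frac1N$ and $c_p=\sum_{i=1}^p\frac1i$. For $I=(\alpha,p)$ with $-N<\alpha\le M$ and $p\ge0$, set
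\[
B_I=\frac{\cL^{pM+\alpha}}{\Gamma(p+1+\frac\alpha M)}\ \ (\alpha>0),\qquad
B_I=\frac{\bar\cL^{pN-\alpha}}{\Gamma(p+1-\frac\alpha N)}\ \ (\alpha<0),\qquad
B_{0,p}=\frac{L^p(2\log L-\kappa c_p)}{p!}.
\]
Up to a relabelling and rescaling of the times, Carlet's {\it extended bigraded Toda hierarchy}
(EBTH)~\cite{Ca} is
\[
\p_IL=[(B_I)_+,L],\qquad \p_I:=\e\frac{\p}{\p t^I}.
\]
Here $(\cdot)_+$ keeps the nonnegative powers of $\Lambda$, and $(\cdot)_-$ will denote the rest. One identifies
$t^{0,0}$ with~$x$. The ETH~\cite{CDZ} is the case $M=N=1$, for which we use the notation
$v=u_0$, $w=u_{-1}$, $b_p=t^{0,p}$, $m_p=t^{1,p}$ of~\cite{YZ}.

By a {\it solution} we mean one with $u_j\in\CC[[\bt,\e]]$ whose constant terms $u_j^\circ\in\CC$ satisfy
$u_{-N}^\circ\ne0$. A value of $\log u^\circ_{-N}$ is chosen. Solutions correspond bijectively to their initial
data $u_j(x)\in\CC[[x,\e]]$ on the $x$-axis. The {\it tau-function} of a solution is defined~\cite{Ca,CDZ} by
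\begin{equation}\label{deftau}
\p_I\p_J\log\tau=\Omega_{IJ},\qquad (\Lambda-1)\Omega_{IJ}=\p_I\res B_J=\p_J\res B_I,
\end{equation}
where $\res$ is the coefficient of $\Lambda^0$, and $\Omega_{IJ}=\Omega_{JI}$ is a universal series in the
$(\e\p_x)^ru_j$. The second equation fixes $\Omega_{IJ}$ up to a complex constant. For $I$, $J$ both with
$\alpha>0$ we make the usual choice, which vanishes at $L=\Lambda^M$; the other constants will play no role.
Let $\Omega^\circ_{IJ}$ be the value of $\Omega_{IJ}$ on the constant solution $u_j=u_j^\circ$, and write
\begin{equation}\label{defF}
\log\tau=F+\frac1{2\e^2}\sum_{I,J}\Omega^\circ_{IJ}t^It^J+(\text{affine-linear terms}),
\end{equation}
where $F$ has no terms of degree less than two. We call $F$ the {\it reduced free energy}.

The change of variables that we need depends only on the Laurent polynomial
\[
\lambda(z)=\sum_{j=-N}^Mu_j^\circ z^j .
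\]
Let $\Sigma$ be $\bP^1$ with the zeros of $\lambda'$ in $\CC^*$ removed; these zeros need not be simple. Let
$\zeta=\lambda^{1/M}\sim z$ near $\infty$, and $\bar\zeta=\lambda^{1/N}\sim(u^\circ_{-N})^{1/N}z^{-1}$ near $0$.
For a rational function $g$ and $c\in\CC$, define the finite part
\begin{equation}\label{deffp}
\fp\Bigl(\dd g+c\frac{\dd z}z\Bigr):=\Res_\infty g\,\dd\log\zeta-\Res_0g\,\dd\log\bar\zeta+\frac cN\log u^\circ_{-N}.
\end{equation}
This is $g(0)-g(\infty)$ if $c=0$ and $g$ is regular at both points. Define the {\it periods}
\begin{gather*}
\gamma_{\alpha,p}(\omega)=-\frac{\Res_\infty\zeta^{pM+\alpha}\omega}{\Gamma(p+1+\frac\alpha M)}\ \ (\alpha>0),\qquad
\gamma_{\alpha,p}(\omega)=\frac{\Res_0\bar\zeta^{pN-\alpha}\omega}{\Gamma(p+1-\frac\alpha N)}\ \ (\alpha<0),\\
\gamma_{0,p}(\omega)=\frac1{p!}\Bigl(\fp\lambda^p\omega+\kappa c_p\Res_\infty\lambda^p\omega\Bigr).
\end{gather*}
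By Lemma~\ref{basis} below, the span of the functions $z^a/(z\lambda'(z))$, $-N\le a<M$, has a unique basis
$\xi^{\alpha,0}$ such that $\gamma_{\beta,0}(-\dd\xi^{\alpha,0})=\delta_{\alpha,\beta}$. With
$\p_\lambda=\lambda'(z)^{-1}\p_z$, put
\begin{equation}\label{defs}
\xi^{\alpha,k}=(-\p_\lambda)^k\xi^{\alpha,0},\qquad \eta^I=-\dd\xi^I,\qquad
s^I=\frac1\e\sum_J\gamma_J(\eta^I)\,t^J .
\end{equation}
The same lemma shows that $\bt\mapsto\e\bs$ is unitriangular, hence invertible. We write $\xi=(\xi^I)_I$.

Call a series $F(\bs)$ {\it admissible} if $F=\sum_{r\ge1}\e^rF_r(\bs)$, where each $F_r$ is a polynomial in
finitely many $s^I$ whose monomials have degrees between $2$ and $r+2$. Given $o\in\Sigma$ and a local
coordinate $\vk$ centered at~$o$, expand
\begin{equation}\label{defq}
\xi^I=\sum_{k\ge0}\xi^I_k\vk^k,\qquad
\frac{\dd z_1\dd z_2}{(z_1-z_2)^2}-\frac{\dd\vk_1\dd\vk_2}{(\vk_1-\vk_2)^2}
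=\sum_{k,l\ge1}q_{kl}\vk_1^{k-1}\vk_2^{l-1}\dd\vk_1\dd\vk_2 .
\end{equation}
For admissible $F$ define
\[
\tau_{o,\vk}(\bT)=\exp\Bigl(\frac12\sum_{k,l\ge1}q_{kl}T_kT_l+F(\bs(\bT))\Bigr),\qquad
s^I(\bT)=\sum_{k\ge1}k\,\xi^I_k\,T_k .
\]

\begin{Theorem}\label{main}
Fix the constants $u^\circ_j$. For a series $F(\bs)$ the following are equivalent.
\begin{itemize}
\item[{\rm(i)}] $F$ is the reduced free energy of a solution of the EBTH.
\item[{\rm(ii)}] $F$ is admissible, and $\tau_{o,\vk}$ is a KP tau-function for some $(o,\vk)$.
\item[{\rm(iii)}] $F$ is admissible, and $\tau_{o,\vk}$ is a KP tau-function for every $(o,\vk)$.
\item[{\rm(iv)}] $F$ is admissible, and $Z={\rm e}^F$ satisfies, identically in $\bs,z_0,\dots,z_3$,
\begin{equation}\label{globalFay}
\sum_{{\rm cyc}(1,2,3)}(z_0-z_1)(z_2-z_3)\,Z(\bs+\xi(z_0)+\xi(z_1))\,Z(\bs+\xi(z_2)+\xi(z_3))=0 .
\end{equation}
\end{itemize}
When they hold, any one $\tau_{o,\vk}$ determines $F$ and the solution as functions of all the times.
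\end{Theorem}

Thus the EBTH is obtained from the KP hierarchy by requiring that, apart from a fixed Gaussian factor, the
tau-function depend on $\bT$ only through the linear forms $s^I(\bT)$, in an admissible way. This is analogous
to obtaining the KdV hierarchy by requiring dependence on the odd times only.

\begin{Remark}\label{recover}
For $(o,\vk)=(\infty,\zeta^{-1})$, the series $\tau_{o,\vk}$ is the restriction of $\tau$ to
\begin{equation}\label{tT}
t^{\alpha,p}=\e\,\Gamma\bigl(p+1+\tfrac\alpha M\bigr)T_{pM+\alpha}\quad(\alpha>0),\qquad t^{\alpha,p}=0\quad(\alpha\le0),
\end{equation}
up to the affine-linear terms in~\eqref{defF}; see Proposition~\ref{forward}. Since~\eqref{globalFay} is invariant
under translations of~$\bs$, the times with $\alpha\le0$ may also be kept as parameters. For $M=N=1$ this
gives~\cite[Theorem~1.3]{YZ} for the solutions considered here.
\end{Remark}

The second result extends the $n$-point formulas of~\cite{AHY,DY,YZ} to derivatives in the logarithmic times.
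Let $\cO$ be the ring of rational functions that are regular on $\Sigma$.

\begin{Theorem}\label{npoint}
For the initial data of any solution, the equation
\begin{equation}\label{spectral}
\sum_{j=-N}^Mu_j(n\e)\,\psi_{n+j}(z)=\lambda(z)\psi_n(z),\qquad n\in\ZZ,
\end{equation}
has a solution with $z^{-n}\psi_n\in1+\e\,\cO[n][[\e]]$, unique up to a factor in $1+\e\,\cO[[\e]]$.
Let $K_j(b)$ be the $\CC[[\e]]$-linear combination of $\psi_0(b),\dots,\psi_j(b)$ of the form $b^j+O(b^{-1})$, and put
$K(a,b)=\sum_{j\ge0}a^{-j-1}K_j(b)$. Then $K$ is rational at each order in $\e$, and for $n\ge2$ and all $I_1,\dots,I_n$,
\[
\p_{I_1}\cdots\p_{I_n}\log\tau\big|_{\bt=0}=\delta_{n,2}\,\Omega^\circ_{I_1I_2}+(\gamma_{I_1}\otimes\dots\otimes\gamma_{I_n})(\omega_n),
\]
where
\begin{equation}\label{omegan}
\omega_n=-\biggl(\sum_{n\text{\rm-cycles }\sigma}\ \prod_{i=1}^nK(z_i,z_{\sigma(i)})+\frac{\delta_{n,2}}{(z_1-z_2)^2}\biggr)\dd z_1\cdots\dd z_n .
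\end{equation}
\end{Theorem}

For the ETH, the characterization problem of~\cite[Remark~1.4]{YZ} also has an answer that does not mention
$\lambda(z)$. The {\it affine coordinates} of a KP tau-function with $\tau(0)=1$ are given by
\[
\tau\bigl([\nu^{-1}]-[\mu^{-1}]\bigr)=1+(\mu-\nu)\sum_{i,j\ge0}A_{i,j}\,\mu^{-j-1}\nu^{-i-1}.
\]

\begin{Theorem}\label{rankone}
Let $\tau\in\CC((\e))[[\bT]]$ be a KP tau-function with $\tau(0)=1$. It is the restriction of a tau-function of the
ETH to ${\bf b}=0$, $m_i=(i+1)!\,\e\,T_{i+1}$ if and only if both of the following hold.
\begin{itemize}
\item[{\rm(a)}] The matrix $C_{i,j}=A_{i,j+1}-A_{i+1,j}+A_{i,0}A_{0,j}$, $i,j\ge0$, has rank one.
\item[{\rm(b)}] At $\bT=(m_0/\e,0,0,\dots)$, the series $\p_{T_1}^2\log\tau$ and $\p_{T_1}\p_{T_2}\log\tau$ lie in
$\CC[[m_0,\e]]$, and the first is invertible in this ring.
\end{itemize}
The solution of the ETH is then unique, once $\log w^\circ$ is chosen.
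\end{Theorem}

We now describe the earlier work on which these results build.

The passage from the Toda lattice to the KP hierarchy goes back to Ueno and Takasaki~\cite{UT}. Yang and
Zhou~\cite{YZ} reached the ETH by combining the matrix-resolvent method~\cite{DY} with Zhou's formula~\cite{Zh}
for the $n$-point functions of a KP tau-function. Alexandrov, Huang and Yang~\cite{AHY} recently carried this
over to the bigraded Toda hierarchy, without the higher logarithmic flows. They found two KP structures, which
correspond to $o=\infty$ and $o=0$ above. Hirota equations that include the logarithmic flows were given by
Milanov~\cite{Mi} and studied in the bigraded case by Carlet and van de Leur~\cite{CL}. They use vertex operators with
values in differential operators, whereas~\eqref{globalFay} involves only translations. The preprint~\cite{Hur}
treats the total descendant potentials of rational Hurwitz spaces and obtains a reduced multi-component KP
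hierarchy, again after fixing the logarithmic flows.

A second line of work concerns the particular tau-functions produced by topological recursion. The Gromov--Witten
(GW) theory of $\bP^1$ is one of them~\cite{DOSS}, and Borot and Norbury~\cite{BN} expressed its non-stationary
invariants as regularized periods of the stationary differentials. Our $\gamma_I$ and $\eta^I$ are modelled on these
two papers and on Dubrovin's periods for Hurwitz spaces~\cite{Du}; the $s^I$ play the role of ancestor variables.
Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin proved that KP integrability of a system of
differentials does not depend on the point of expansion~\cite{ABDKS1}, and that it holds for topological recursion on
a rational curve~\cite{ABDKS2}. The equivalence of (ii) and (iii) is an instance of their first theorem. What is
new in Theorem~\ref{main} is the equivalence with~(i), for arbitrary solutions. No string equation, topological
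recursion or semisimplicity is assumed.

Finally, condition~(a) of Theorem~\ref{rankone} is van de Leur's description of the 1-constrained KP
hierarchy~\cite{vdL}, written in affine coordinates. The exchange of $x$ and $m_0$ in our proof comes from the
extended nonlinear Schr\"odinger hierarchy of~\cite{CDZ}.

Section~\ref{secKP} studies admissible solutions of~\eqref{globalFay}. Section~\ref{secForward} goes from the EBTH to
the KP hierarchy. Section~\ref{secConverse} goes back and completes the proofs of the three theorems.
Section~\ref{secP1} makes the change of variables explicit for~$\bP^1$.

\section{The Fay identity and the $n$-point function for an admissible series}\label{secKP}

We first establish the properties of the change of variables~\eqref{defs}, and then derive the consequences of
\eqref{globalFay} that are needed later.

For a rational differential $\omega$ put $\nabla\omega=\dd(\omega/\dd\lambda)$. At $0$ and at $\infty$, for every Laurent series~$f$,
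\begin{equation}\label{parts}
\Res f\cdot(-\nabla\omega)=\Res\,(\p_\lambda f)\,\omega .
\end{equation}
Let $\V=\sum_{j\ge0}\nabla^j\bigl(\CC[z,z^{-1}]\dd z\bigr)$, and let $\E\subset\V$ consist of the differentials that are
regular at $0$ and~$\infty$. Elements of $\V$ have no residues in $\CC^*$. Since
$\nabla(\lambda\omega)=\lambda\nabla\omega+\omega$, we have $\lambda\V\subset\V$. Hence all the $\gamma_I$ are defined on $\V$.
Note also that $\nabla\E\subset\E$.

\begin{Lemma}\label{basis}
The functions $\xi^{\alpha,0}$ exist and are unique, and the $\eta^I$ form a basis of $\E$. Moreover,
\begin{gather}
\gamma_{\alpha,p}(-\nabla\omega)=\gamma_{\alpha,p-1}(\omega)\qquad(\omega\in\V,\ p\ge1),\label{ladder}\\
\gamma_{\beta,p}(\eta^{\alpha,k})=\delta_{\alpha,\beta}\,\delta_{p,k}\qquad(p\le k).\label{triangular}
\end{gather}
\end{Lemma}

\begin{proof}
Let $g=r/(z\lambda')$ with $r=\sum_{a=-N}^{M-1}r_az^a$. Then $g$ is regular at $0$ and vanishes at $\infty$. If all
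$\gamma_{\beta,0}(\dd g)$ vanish, then $g=O(z^{-M-1})$ at $\infty$ and $g=O(z^N)$ at $0$. So $r$ vanishes at $\infty$ and is
regular at~$0$, which forces $r=0$. There are $M+N$ functionals $\gamma_{\beta,0}$, so the dual basis $\xi^{\alpha,0}$ exists
and is unique.

For $\alpha\ne0$, \eqref{ladder} follows from~\eqref{parts}. For $\alpha=0$, put $g=\omega/\dd\lambda$, so that
$-\lambda^p\nabla\omega=p\lambda^{p-1}\omega-\dd(\lambda^pg)$. By~\eqref{deffp} and the residue theorem,
\[
\fp\dd(\lambda^pg)=\frac1M\Res_\infty\lambda^{p-1}\omega-\frac1N\Res_0\lambda^{p-1}\omega=\kappa\Res_\infty\lambda^{p-1}\omega .
\]
Now \eqref{ladder} follows from $pc_p-1=pc_{p-1}$.

If $\omega\in\E$, then $\gamma_{\alpha,0}(\nabla\omega)=0$. For $\alpha\neq0$ this follows from~\eqref{parts}, and for $\alpha=0$ from
the vanishing of $\omega/\dd\lambda$ at $0$ and $\infty$. Since $\eta^{\alpha,k}=(-\nabla)^k\eta^{\alpha,0}\in\E$, we
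obtain~\eqref{triangular}. In particular the $\eta^I$ are linearly independent.

Every Laurent polynomial can be written as $h=z\lambda'g+r$, with $g$ a Laurent polynomial and $r$ as above. Then
$\nabla(h\,\dd z/z)=\dd g+\dd(r/(z\lambda'))$. So $\CC[z,z^{-1}]\dd z+\operatorname{span}(\eta^I)$ is stable under $\nabla$, and
therefore equals $\V$. No nonzero element of $\CC[z,z^{-1}]\dd z$ is regular at both $0$ and $\infty$, so the $\eta^I$ span~$\E$.
\end{proof}

Let $\one$ be the unit vector in the direction of $s^{0,0}$. By~\eqref{triangular} and~\eqref{defs},
\begin{equation}\label{deltas}
\xi(\infty)=0,\qquad \xi(0)=-\one,\qquad \p_I=\gamma_I(\delta_z),\quad\text{where}\quad
\delta_z:=\sum_J\eta^J(z)\frac{\p}{\p s^J}.
\end{equation}
The $x$-axis is the line $\bs=(x/\e)\one$, and $\Lambda$ acts by $\bs\mapsto\bs+\one$.

For the rest of this section $F$ is admissible. Then $Z={\rm e}^F$ lies in $1+\e\,\CC[\bs][[\e]]$, so it can be translated
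by any vector. All identities below are read order by order in~$\e$.

\begin{Proposition}[cf.\ {\cite[Theorem~2.3]{ABDKS1}}]\label{localglobal}
For each $(o,\vk)$, the series $\tau_{o,\vk}$ determines $F$. It is a KP tau-function if and only if~\eqref{globalFay} holds.
\end{Proposition}

\begin{proof}
The $\eta^I$ are linearly independent rational differentials, so their Taylor series at $o$ are linearly independent.
Hence the linear forms $s^I(\bT)$ are linearly independent, and thus algebraically independent. This proves the first claim.

Replacing the coordinate $z$ by $1/z$ preserves~\eqref{defq} and multiplies the three terms of~\eqref{globalFay} by a common
factor. We may therefore assume $o\ne\infty$. Integration of~\eqref{defq} gives
\[
\sum_{k,l\ge1}q_{kl}\frac{\vk_0^k\vk_1^l}{kl}=\log\frac{z_0-z_1}{\vk_0-\vk_1}+h(\vk_0)+h(\vk_1)
\]
for some series $h$. Also $\bs(\bT+[\vk])=\bs(\bT)+\xi(z)-\xi(o)$. Consequently, after a common invertible factor is
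removed, \eqref{Fay} for $\tau_{o,\vk}$ is the Taylor expansion of~\eqref{globalFay} at $z_0=\dots=z_3=o$, evaluated at
$\bs=\bs(\bT)-2\xi(o)$. At each order in $\e$, \eqref{globalFay} is polynomial in $\bs$ and rational in the $z_i$. So the two
identities are equivalent.
\end{proof}

Assume from now on that~\eqref{globalFay} holds. An upper index $a$ on $Z$ will mean a translation by $\xi(a)$, and a lower
index $b$ a translation by $-\xi(b)$. Define
\begin{equation}\label{defK}
K(a,b)=\frac{Z^a_b}{(a-b)Z},\qquad \psi_n(b)=b^n\Lambda^n\frac{Z_b}Z,\qquad \psi^*_n(a)=a^{-n-1}\Lambda^{n+1}\frac{Z^a}Z .
\end{equation}
We will see that at $\bs=0$ these agree with the objects in Theorem~\ref{npoint}. The next lemma collects familiar consequences
of the Fay identity (cf.~\cite{ABDKS1,BBE,Zh}) in the form that we need.

\begin{Lemma}\label{kernel}
We have
\begin{gather}
\delta_zK(a,b)=\Bigl(K(a,z)K(z,b)-\Bigl(\frac1{a-z}+\frac1{z-b}\Bigr)K(a,b)\Bigr)\dd z,\label{dK}\\
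K(a,b)=\sum_{n\ge0}\psi_n^*(a)\psi_n(b)\ \ \text{at }a=\infty,\qquad
K(a,b)=-\sum_{n<0}\psi_n^*(a)\psi_n(b)\ \ \text{at }a=0,\label{CD}
\end{gather}
where~\eqref{CD} refers to Taylor expansions in $a$. For $n\ge2$, $\delta_{z_1}\cdots\delta_{z_n}F$ equals the right-hand side
of~\eqref{omegan}.
\end{Lemma}

\begin{proof}
After a translation of $\bs$, \eqref{globalFay} reads
\begin{equation}\label{Fay2}
(a-b')(a'-b)Z^a_bZ^{a'}_{b'}-(a-b)(a'-b')Z^a_{b'}Z^{a'}_b=(a-a')(b'-b)\,Z\,Z^{aa'}_{bb'} .
\end{equation}
Its derivative in $a'$ at $a'=b'=z$ is
\[
(a-b)\bigl(Z^a_zZ^z_b-Z\,Z^a_b\bigr)\dd z=(a-z)(z-b)\,Z^2\,\delta_z(Z^a_b/Z),
\]
which is~\eqref{dK}. Next put $b'=0$ in~\eqref{Fay2} and let $a'\to\infty$. By~\eqref{deltas} this gives
$K-\frac ba\Lambda K=\psi_0^*(a)\psi_0(b)$. Apply $(\frac ba\Lambda)^n$ and sum over $n\ge0$ or over $n<0$. The sums telescope
to~\eqref{CD}.

As $b\to a$ we have $K(a,b)=\frac1{a-b}-\delta_aF/\dd a+O(a-b)$. So the limit $b\to a$ of~\eqref{dK} is the case $n=2$ of the
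last claim. Now apply $\delta_z$ to a cyclic product of kernels. By~\eqref{dK}, this inserts $z$ at each position of the cycle,
while the terms $\frac1{a-z}+\frac1{z-b}$ cancel around the cycle. The claim follows by induction.
\end{proof}

\begin{Corollary}\label{determine}
At $\bs=0$, the kernel~\eqref{defK} is obtained from the $\psi_n$ by the rule in Theorem~{\rm\ref{npoint}}. If every $\psi_n$ is
multiplied by $c\in1+\e\,\cO[[\e]]$, the rule gives $K(a,b)c(b)/c(a)$. Hence the functions $\psi_n|_{\bs=0}$, known up to such a
common factor, determine~$F$.
\end{Corollary}

\begin{proof}
The series $Z^a_b\,c(b)/c(a)-1$ in $a^{-1},b^{-1}$ vanishes at $a=b$. Therefore
\[
K(a,b)\frac{c(b)}{c(a)}-\frac1{a-b}\in a^{-1}b^{-1}\,\CC[[\e,a^{-1},b^{-1}]] .
\]
So the coefficient of $a^{-j-1}$ in $K(a,b)c(b)/c(a)$ is $b^j+O(b^{-1})$. By~\eqref{CD} it is a combination of
$c\psi_0,\dots,c\psi_j$. Such a combination is unique, because $c\psi_n$ has order $n$ at $\infty$ with invertible leading
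coefficient. The factors $c$ cancel in~\eqref{omegan}, and the $\omega_n$, $n\ge2$, give all Taylor coefficients of~$F$.
\end{proof}

\section{From the extended bigraded Toda hierarchy to the KP hierarchy}\label{secForward}

This section proves that (i) implies (ii) in Theorem~\ref{main}. The main point is admissibility.

\subsection{The flows as periods}

Introduce variables $y_{j,r}$ of weight $r+1$, for $-N\le j<M$ and $r\ge0$. Let $\A_d$ be the finite-dimensional space of
homogeneous polynomials of weight~$d$. Put $\A=\prod_{d\ge0}\A_d$, and $\A\hot W=\prod_d(\A_d\otimes W)$ for a vector
space~$W$. The part of weight zero of $X$ is denoted by $X^\circ$.

The derivation $D\colon y_{j,r}\mapsto y_{j,r+1}$ raises the weight by one and has kernel~$\CC$. We set $u_j=u_j^\circ+y_{j,0}$ and
$\Lambda={\rm e}^D$. Then $\Lambda-1$ has the same kernel and image as~$D$. By~\cite[Sections~2 and~5]{Ca}, the $\Omega_{IJ}$ and
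the coefficients of $\cL$, $\bar\cL$, $\log L$ belong to~$\A$, after expansion at $u^\circ$.

An element of $\A$ is evaluated on a solution by $y_{j,r}\mapsto(\e\p_x)^r(u_j-u_j^\circ)$. We will use two properties of this
evaluation.
\begin{itemize}
\item[(E1)] At $\bt=0$, an element of $\A_d$ has value $O(\e^{d/2})$. Indeed, $y_{j,r}$ has value $O(\e^{\max(1,r)})$.
\item[(E2)] An element that vanishes at $\bt=0$ on all solutions is zero. Indeed, for initial data $u_j^\circ+\e f_j(x)$, the
coefficient of $\e^d$ is the part of weight $d$ evaluated at $y_{j,r}=f_j^{(r)}(0)$.
\end{itemize}

Let $\K$ be $\CC((z^{-1}))[\log z]$ or $\CC((z))[\log z]$. We represent operators by their symbols in $\A\hot\K$, with
$\Lambda\leftrightarrow z$ and $\e\p_x\leftrightarrow\log z$. Composition is then
\[
X\circ Y=\sum_{r\ge0}\frac1{r!}\,(z\p_z)^rX\cdot D^rY .
\]
As in the semiclassical functional calculus (cf.~\cite{HR}), define
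\[
U_0=1,\qquad (j+1)U_{j+1}=L\circ U_j-\lambda U_j,\qquad \hat f=\sum_{j\ge0}U_j\,\p_\lambda^jf\quad(f\in\K).
\]
By induction, $U_j$ has weight at least $j$, and it is a Laurent polynomial in $z$ with exponents in $[-jN,jM]$. So $\hat f$ is
well defined. Moreover, if a Laurent series $f$ is $O(z^k)$ at $\infty$, or at $0$, then so is~$\hat f$.

\begin{Lemma}\label{calculus}
We have $\hat\lambda=L$ and $\hat f\circ\hat g=\widehat{fg}$. If $X\in\A\hot\K$ commutes with $L$, then $X=\widehat{X^\circ}$. In
particular,
\begin{equation}\label{hats}
\cL^k=\widehat{\zeta^k},\qquad \bar\cL^k=\widehat{\bar\zeta^k},\qquad
P\e\p_xP^{-1}=\widehat{\log\zeta},\qquad -Q\e\p_xQ^{-1}=\widehat{\log\bar\zeta}.
\end{equation}
\end{Lemma}

\begin{proof}
Since $D$ annihilates $\K$, the recursion gives
$L\circ\hat f=\sum_j(\lambda U_j+(j+1)U_{j+1})\p_\lambda^jf=\widehat{\lambda f}$. Hence $\widehat{\lambda^k}=L^k$. Using
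$z\p_z=z\lambda'\p_\lambda$, we can write each weight component of $\hat f\circ\hat g-\widehat{fg}$ as a finite sum
$\sum R_{ij}\,\p_\lambda^if\,\p_\lambda^jg$, with $R_{ij}$ independent of $f$ and~$g$. It vanishes for $f=\lambda^i$, $g=\lambda^j$. By
induction on $i+j$, all $R_{ij}$ are zero.

Suppose that $Y=X-\widehat{X^\circ}$ is nonzero, and let $Y_d$, $d\ge1$, be its lowest component. Since $DL$ has weight two, the
component of weight $d+1$ of $L\circ Y-Y\circ L$ is $z\lambda'\,DY_d\ne0$. This contradicts the fact that $Y$ commutes with~$L$.

The four operators in~\eqref{hats} commute with $L$, so it remains to compute them for constant~$L$. In that case one may choose
$P$ and $Q$ with $P(\zeta^{x/\e})=z^{x/\e}$ and $Q(\bar\zeta^{-x/\e})=z^{x/\e}$. The four operators then multiply $z^{x/\e}$ by
$\zeta^k$, $\bar\zeta^k$, $\log\zeta$ and $\log\bar\zeta$.
\end{proof}

We now regard $z$ as a spectral parameter commuting with $\Lambda$, and define
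\[
\rho=\sum_{n\in\ZZ}\rho_n\Lambda^n,\qquad
\rho_n=\sum_{j\ge0}(-\nabla)^j\Bigl(U_j\,z^{-n}\frac{\dd z}z\Bigr)\in\A\hot\V .
\]

\begin{Proposition}\label{periods}
We have $L\rho=\rho L=\lambda\rho$, and $\gamma_I(\rho)=B_I$ for every $I$. The element $\rho_0-\dd z/z$ and the coefficients of
$[\rho_+,L]$ belong to $\A\hot\E$.
\end{Proposition}

\begin{proof}
By~\eqref{parts},
\begin{equation}\label{resrho}
-\Res_\infty f\rho=\hat f\quad\bigl(f\in\CC((z^{-1}))\bigr),\qquad \Res_0f\rho=\hat f\quad\bigl(f\in\CC((z))\bigr).
\end{equation}
A rational differential is determined by its expansion at $\infty$. So the first claim follows from
$L\circ\hat f=\hat f\circ L=\widehat{\lambda f}$. For $\alpha\ne0$, the equality $\gamma_{\alpha,p}(\rho)=B_{\alpha,p}$ follows
from~\eqref{hats} and~\eqref{resrho}.

For the logarithmic flows, let $\omega\in\CC[z,z^{-1}]\dd z$. If $j\ge1$, then~\eqref{deffp} and~\eqref{parts} give
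\[
\fp(-\nabla)^j\omega=-\Res_\infty(\p_\lambda^j\log\zeta)\,\omega+\Res_0(\p_\lambda^j\log\bar\zeta)\,\omega .
\]
For $j=0$ we have instead
\[
\fp\omega=-\Res_\infty\log(\zeta/z)\,\omega+\Res_0\log(z\bar\zeta)\,\omega .
\]
Indeed, for $\omega=\dd z/z$ both sides equal $\frac1N\log u^\circ_{-N}$. For $\omega=\dd(z^k)$, $k\ne0$, one integrates by parts and
uses $\Res z^k\dd z/z=0$. Take $\omega=U_jz^{-n}\dd z/z$ and sum over $j$. The result is the coefficient of $z^n$ in
$\widehat{\log\zeta}+\widehat{\log\bar\zeta}$, where the two terms $\pm\log z$ cancel. By~\eqref{hats},
\[
\fp\rho=2\log L .
\]
Since $\lambda^p\rho=L^p\rho$ and $\Res_\infty\lambda^p\rho=-L^p$, we get $\gamma_{0,p}(\rho)=B_{0,p}$.

It remains to prove regularity at $\infty$ and $0$, which we test with~\eqref{resrho}. If $f\in\CC[[z^{-1}]]$, then
$\hat f_+=f(\infty)$. If $f\in\CC[[z]]$, then $\hat f_+=\hat f$ and $\res\hat f=f(0)$. In both cases $[\hat f_+,L]=0$, and $\res\hat f$ is
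the constant term of $f$. So $[\rho_+,L]$ and $\rho_0-\dd z/z$ have zero residue against every regular $f$, at both points.
\end{proof}

\subsection{Tau-functions and the KP hierarchy}

\begin{Proposition}\label{admissible}
The reduced free energy of every solution is admissible.
\end{Proposition}

\begin{proof}
The operator $[\rho_+,L]=-[\rho_-,L]$ contains only $\Lambda^{-N},\dots,\Lambda^{M-1}$, and its part of weight zero vanishes. Hence
\[
\delta L=[\rho_+,L],\qquad \delta D=D\delta
\]
defines a derivation $\delta\colon\A\to\A\hot\E$ that does not lower the weight. By Proposition~\ref{periods},
$\gamma_I(\delta)=\p_I$ for all $I$.

We have $\delta\rho_0\in\A\hot\E^{\otimes2}$, and by~\eqref{deftau}
\[
(\gamma_I\otimes\gamma_J)(\delta\rho_0)=\p_I\res B_J=(\Lambda-1)\Omega_{IJ}.
\]
By~\eqref{triangular}, each functional dual to the basis $(\eta^I)$ is a finite combination of periods. So all coefficients of
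$\delta\rho_0$ lie in $(\Lambda-1)\A=D\A$. Since $D$ is homogeneous, there is a unique $\omega\in\A\hot\E^{\otimes2}$ with
$(\Lambda-1)\omega=\delta\rho_0$ and $\omega^\circ=0$. Its periods are $\Omega_{IJ}-\Omega_{IJ}^\circ$. Therefore, on the solution,
\[
\p_{I_1}\cdots\p_{I_n}F=(\gamma_{I_1}\otimes\dots\otimes\gamma_{I_n})(\delta^{n-2}\omega),\qquad n\ge2 .
\]
Comparing with~\eqref{deltas}, we see that the $n$-th derivatives of $F$ with respect to $\bs$ at $\bs=0$ are the coefficients of
$\delta^{n-2}\omega|_{\bt=0}$ in the basis $\eta^{J_1}\otimes\dots\otimes\eta^{J_n}$.

By (E1), only finitely many of these coefficients are nonzero at each order in~$\e$. Moreover,
$\p_I\p_JF=\Omega_{IJ}-\Omega^\circ_{IJ}$ lies in $\CC[[\bt,\e]]$ and has no constant term. So the $n$-th derivatives at $\bs=0$ are
divisible by $\e^{\max(1,n-2)}$. These two facts say that $F$ is admissible.
\end{proof}

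We will use the following theorem on the discrete KP hierarchy~\cite{AvM,UT}. Let
$\cL=\Lambda+\sum_{j\le0}a_j(n,\bT)\Lambda^j$ act on sequences indexed by $n\in\ZZ$, and suppose that
$\p_k\cL=[(\cL^k)_+,\cL]$ for all $k\ge1$, where $\p_k=\p/\p T_k$. Then there are invertible KP tau-functions $\tau_n(\bT)$ such that
\[
\Psi_n=\zeta^n{\rm e}^{\sum_kT_k\zeta^k}\,\frac{\tau_n(\bT-[\zeta^{-1}])}{\tau_n(\bT)}
\]
satisfies $\cL\Psi=\zeta\Psi$ and $\p_k\Psi=(\cL^k)_+\Psi$, and such that
\begin{equation}\label{dKP}
\p_k\log(\tau_{n+1}/\tau_n)=h_k(n,\bT),\qquad h_k:=\res\cL^k .
\end{equation}
The first assertion of the next proposition is known~\cite{AHY,YZ}. We prove it in order to fix the Gaussian factor and to obtain the
last assertion.

\begin{Proposition}\label{forward}
For every solution, $\tau_{\infty,1/\zeta}$ is a KP tau-function. It equals the restriction of $\tau$ to~\eqref{tT}, up to the
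exponential of an affine-linear function. The functions $\psi_n|_{\bs=0}$ defined by~\eqref{defK} satisfy~\eqref{spectral}.
\end{Proposition}

\begin{proof}
Restrict the solution to~\eqref{tT}, except that $x=n\e$. This is the locus $\bs=n\one+\bs(\bT)$. There $\cL$ solves the discrete
KP hierarchy~\cite[Section~3]{Ca}, and we obtain $\tau_n$ and $\Psi_n$. Let $\Omega_{kl}$ be the multiple of $\Omega_{IJ}$ that represents
$\p_k\p_l\log\tau$.

Write $(\cL^k)_-=\sum_{l\ge1}\sigma_{kl}\cL^{-l}$ with $\sigma_{kl}\in\A$. The equation for $\p_k\Psi$ becomes
\[
\p_k\log\tau_n(\bT)-\p_k\log\tau_n(\bT-[\zeta^{-1}])=\sum_{l\ge1}\sigma_{kl}\zeta^{-l}.
\]
By induction on $l$, $\p_k\p_l\log\tau_n$ is the value of an element $\tilde\Omega_{kl}\in\A$ that does not depend on the solution.
It equals $l\sigma_{kl}$ plus derivatives of the $\sigma_{kl'}$ with $l'<l$. By~\eqref{dKP} and (E2),
$(\Lambda-1)\tilde\Omega_{kl}=\p_lh_k=(\Lambda-1)\Omega_{kl}$. Both $\tilde\Omega_{kl}$ and $\Omega_{kl}$ are series of differential
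polynomials in the $u_j$ that vanish at $L=\Lambda^M$. Hence $\tilde\Omega_{kl}=\Omega_{kl}$. Thus $\log\tau_0$ and the restriction of $\log\tau$ differ by an
affine-linear function.

Next we show that $\Omega_{kl}^\circ=q_{kl}$. We have $\Omega^\circ_{kl}=l\sigma^\circ_{kl}$ and
$\sum_l\sigma^\circ_{kl}\zeta^{-l}=(\zeta^k)_-$, where the subscripts $\pm$ now refer to powers of~$z$. Applying
$-\Res_{z_1=\infty}\zeta_1^k$ to~\eqref{defq} gives
\[
\sum_lq_{kl}\zeta^{-l-1}\dd\zeta=\dd(\zeta^k)_+-\dd\zeta^k=-\dd(\zeta^k)_-=\sum_ll\sigma_{kl}^\circ\zeta^{-l-1}\dd\zeta .
\]
In view of~\eqref{defF}, this proves the first two assertions.

Let $\Theta_k\in\A$ be the element representing $\p_{(0,0)}\p_kF$. Then $\Theta_k^\circ=0$, and $(\Lambda-1)\Theta_k=Dh_k$
by~\eqref{deftau}. Hence $(\Lambda-1)\p_kF=\frac{\Lambda-1}D\Theta_k=h_k-h_k^\circ$. By~\eqref{dKP}, up to a term independent of~$\bT$,
\[
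\log\frac{\tau_{n+1}}{\tau_n}=F\bigl((n+1)\one+\bs(\bT)\bigr)-F\bigl(n\one+\bs(\bT)\bigr)+\sum_{k\ge1}h_k^\circ T_k .
\]
Since $h_k^\circ=-\Res_\infty\zeta^k\dd z/z$, we have $\log(z/\zeta)=-\sum_{k\ge1}h_k^\circ\zeta^{-k}/k$. Also
$\bs(-[\zeta^{-1}])=-\xi(z)$. It follows that $\Psi_{n+1}/\Psi_n$ at $\bT=0$ is the expansion at $\infty$ of $\psi_{n+1}/\psi_n$ at $\bs=0$.
Now~\eqref{spectral} follows from $L\Psi=\zeta^M\Psi$.
\end{proof}

\section{From the KP hierarchy to the extended bigraded Toda hierarchy}\label{secConverse}

We now recover a solution of the EBTH from a KP tau-function, first through its wave functions and then, for the ETH, through its
affine coordinates.

\subsection{Wave functions and the Lax operator}

\begin{Proposition}\label{Lax}
Let $F$ be admissible and satisfy~\eqref{globalFay}. There are unique $u_j(x)\in\CC[[x,\e]]$, $-N\le j\le M$, for which the functions
$\psi_n|_{\bs=0}$ satisfy~\eqref{spectral}. Their constant terms are $u_j^\circ$, and $u_M=1$.
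\end{Proposition}

\begin{proof}
Multiply~\eqref{dK} by $a$ and let $a\to\infty$. This gives
\[
\psi_0(z)K(z,b)\,\dd z=\frac{\psi_0(b)\,\dd z}{z-b}+\delta_z\psi_0(b).
\]
At each order in $\e$, the last term is a finite combination of the $\eta^I(z)$. Since $\lambda\E\subset\V$, the only residue of
$\lambda(z)\psi_0(z)K(z,b)\dd z$ in $\CC^*$ is at $z=b$, and it equals $\lambda(b)\psi_0(b)$. The residue theorem and~\eqref{CD} give
\begin{equation}\label{eigen}
\lambda\psi_0=\sum_{j\in\ZZ}\tilde u_j(\bs)\psi_j,\qquad
\tilde u_j=\begin{cases}-\Res_\infty\lambda\psi_0\psi_j^*\,\dd z,&j\ge0,\\ \Res_0\lambda\psi_0\psi_j^*\,\dd z,&j<0.\end{cases}
\end{equation}
The function $z^{j+1}\psi_0\psi_j^*$ is regular at $0$ and equals $1$ at $\infty$. So $\tilde u_j=0$ unless $-N\le j\le M$, and $\tilde u_M=1$.

Put $H(\bs)=F(\bs-\xi(z))-F(\bs)$. Then
\[
\log\bigl(z^{j+1}\psi_0\psi_j^*\bigr)=H(\bs)-H\bigl(\bs+(j+1)\one+\xi(z)\bigr)
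\]
is a second difference of $F$. By admissibility, its coefficient of $\e^r$ has degree at most $r$ in $\bs$, and vanishes for $r=0$.
At $\bs=(x/\e)\one$ it is therefore an element of $\cO[[x,\e]]$ without constant term. Hence
$u_j(x):=\tilde u_j((x/\e)\one)$ lies in $\CC[[x,\e]]$, and its constant term is the coefficient of $z^j$ in $\lambda$. Applying
$z^n\Lambda^n$ to~\eqref{eigen} and setting $\bs=0$, we obtain~\eqref{spectral}.

The $\psi_n$ have distinct orders at $\infty$, so they are linearly independent. Thus~\eqref{spectral} determines $u_j(n\e)$ for all
$n\in\ZZ$, and hence $u_j(x)$.
\end{proof}

\begin{Lemma}\label{unique}
Two solutions of~\eqref{spectral} with $z^{-n}\psi_n\in1+\e\,\cO[n][[\e]]$ differ by a factor in $1+\e\,\cO[[\e]]$.
\end{Lemma}

\begin{proof}
Rescale one solution so that the two agree at $n=0$. If they are still different, let $\e^rz^n\pi(n)$ be the lowest term of their
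difference. Then $\pi\in\cO[n]$ vanishes at $n=0$, so it has degree $d\ge1$. It satisfies
$\sum_ju_j^\circ z^j(\pi(n+j)-\pi(n))=0$. The coefficient of $n^{d-1}$ on the left is $d\,z\lambda'(z)$ times the leading coefficient
of~$\pi$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Conditions (ii), (iii) and (iv) are equivalent by Proposition~\ref{localglobal}. Condition (i) implies (ii) by
Propositions~\ref{admissible} and~\ref{forward}.

Assume (iv). Take the solution whose initial data are given by Proposition~\ref{Lax}, and let $F'$ be its reduced free energy. By what
was just shown, $F'$ also satisfies~(iv). By Propositions~\ref{Lax} and~\ref{forward}, the functions $\psi_n|_{\bs=0}$ of $F$ and of $F'$ solve
the same equation~\eqref{spectral}. By~\eqref{defK}, both have the form required in Lemma~\ref{unique}, so they differ by a common
factor. Corollary~\ref{determine} gives $F=F'$, which is~(i).

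Finally, $\tau_{o,\vk}$ determines $F$ by Proposition~\ref{localglobal}. The series $F$ determines the initial data by
Proposition~\ref{forward} and the uniqueness in Proposition~\ref{Lax}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{npoint}]
Existence of $\psi_n$ follows from Proposition~\ref{forward}, and uniqueness from Lemma~\ref{unique}. By Theorem~\ref{main} and
Corollary~\ref{determine}, the kernel in the statement is the kernel~\eqref{defK} at $\bs=0$, multiplied by some $c(b)/c(a)$. So it is
rational at each order, and $\omega_n=\delta_{z_1}\cdots\delta_{z_n}F|_{\bs=0}$ by Lemma~\ref{kernel}. The formula now follows
from~\eqref{deltas} and~\eqref{defF}.
\end{proof}

\subsection{Affine coordinates for the ETH}

Let $\tau$ be a KP tau-function over $\CC((\e))$ with $\tau(0)=1$. Define $A_{i,j}(\bT)$ by
\[
G(\mu,\nu):=\frac{\tau(\bT-[\mu^{-1}]+[\nu^{-1}])}{\tau(\bT)}=1+(\mu-\nu)\sum_{i,j\ge0}A_{i,j}(\bT)\,\mu^{-j-1}\nu^{-i-1},
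\]
and define $C_{i,j}(\bT)$ as in Theorem~\ref{rankone}. Then
\begin{equation}\label{genC}
C(\mu,\nu):=\sum_{i,j\ge0}C_{i,j}\,\mu^{-j-1}\nu^{-i-1}=G(\mu,\nu)-G(\mu,\infty)G(\infty,\nu).
\end{equation}
Multiplying $\tau$ by the exponential of a linear function multiplies $G$ and $C$ by $c(\nu)/c(\mu)$, for some series
$c(\mu)=1+O(\mu^{-1})$. This does not change the rank of $(C_{i,j})$.

\begin{Lemma}\label{axis}
Suppose that $(C_{i,j}(0))$ has rank one and $C_{0,0}(0)\ne0$. Then the restrictions of $\p_1^2\log\tau$ and $\p_1\p_2\log\tau$ to the
$T_1$-axis determine $\tau$, among tau-functions with these properties, up to the exponential of a linear function.
\end{Lemma}

\begin{proof}
The differential Fay identity~\cite[Appendix~B]{TT} can be written as $\p_1G=-(\mu-\nu)C$, that is, $\p_1A_{i,j}=-C_{i,j}$. Since
$\p_1\log\tau=A_{0,0}$ and $\p_2\log\tau=A_{1,0}+A_{0,1}$, we get
\begin{gather}
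\p_1^2\log\tau=-C_{0,0},\qquad \p_1\p_2\log\tau=-C_{1,0}-C_{0,1},\label{C00}\\
\p_1C_{i,j}=C_{i+1,j}-C_{i,j+1}-C_{i,0}A_{0,j}-A_{i,0}C_{0,j}.\label{dC}
\end{gather}
Normalize $\tau$ so that $\tau(-[\mu^{-1}])=1$, which means $A_{0,j}(0)=0$ for all $j$. At $\bT=0$ we then have
$A_{i+1,j}=A_{i,j+1}-C_{i,j}$. So the $C_{i,j}$ with $i+j<k$ determine the $A_{i,j}$ with $i+j\le k$.

We show by induction on $k$ that the $C_{i,j}(0)$ with $i+j=k$ are determined. For $k=0$ use~\eqref{C00}. Let $k\ge1$. If $i,j\ge1$,
the rank condition gives $C_{i,j}=C_{i,0}C_{0,j}/C_{0,0}$, which is known. Iterating~\eqref{dC} and $\p_1A_{i,j}=-C_{i,j}$, we find that,
up to known terms,
\[
\p_1^kC_{0,0}\equiv C_{k,0}+(-1)^kC_{0,k},\qquad
\p_1^{k-1}(C_{1,0}+C_{0,1})\equiv C_{k,0}-(-1)^kC_{0,k}.
\]
By~\eqref{C00}, the left-hand sides are given. So $C_{k,0}$ and $C_{0,k}$ are determined. Hence so are all affine coordinates, and
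these determine~$\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rankone}]
For the ETH, the flow $\p_1=\e\p_{m_0}$ is
\begin{equation}\label{Toda}
\p_1v=(\Lambda-1)w,\qquad \p_1w=w\,(1-\Lambda^{-1})v,
\end{equation}
and~\eqref{deftau} gives
\begin{equation}\label{Om12}
\p_1^2\log\tau=w,\qquad \p_1\p_2\log\tau=w\,(v+\Lambda^{-1}v)=2vw-\p_1w .
\end{equation}
So (b) is necessary. By~\cite[Section~4.2]{YZ}, after $\tau$ is multiplied by the exponential of a linear function, its series $G$ at
$\bT=0$ has the form
\[
\phi_1(\mu)\phi_2(\nu)-\frac w{\mu\nu}\,\phi_3(\mu)\phi_4(\nu),\qquad \phi_i(\mu)=1+O(\mu^{-1}).
\]
By~\eqref{genC}, $C$ is the second term. So (a) is necessary.

Conversely, assume (a) and (b), and let $f$ and $g$ be the two series in~(b). Rewrite~\eqref{Toda} as
\[
w_x=\frac{\e\p_x}{\Lambda-1}\,v_{m_0},\qquad v_x=\frac{\e\p_x}{1-\Lambda^{-1}}\Bigl(\frac{w_{m_0}}w\Bigr).
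\]
Both operators on the right are $1+O(\e)$. Solving order by order in $\e$, and within each order in powers of $x$, we obtain a solution
$v,w\in\CC[[x,m_0,\e]]$ with
\[
w|_{x=0}=f,\qquad v|_{x=0}=\frac{g+\e f_{m_0}}{2f}.
\]
Its restriction to $m_0=0$ is the initial datum of a solution of the ETH, and that solution extends $(v,w)$. Let $\tau'$ be its
tau-function at ${\bf b}=0$, normalized by $\tau'(0)=1$. Then $\tau'$ is a KP tau-function that satisfies~(a). By~\eqref{Om12}, it has the
same $f$ and $g$ as~$\tau$. Since $f$ is invertible, \eqref{C00} shows that $C_{0,0}(0)\neq0$. By Lemma~\ref{axis}, $\tau/\tau'$ is the
exponential of a linear function, and we absorb it into the ambiguity of the tau-function.

The series $f$ and $g$ determine $v^\circ$ and $w^\circ$. Uniqueness of the solution then follows from Theorem~\ref{main} and
Proposition~\ref{forward}.
\end{proof}

\section{Application to the Gromov--Witten theory of $\bP^1$}\label{secP1}

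The partition function $Z^{\bP^1}({\bf b},{\bf m};\e)$ of GW invariants of $\bP^1$, with the Novikov variable set to~$1$, is the
tau-function of the ETH with initial data $v=x+\e/2$, $w=1$; see~\cite{DYZ,DZ}. Here $\lambda=z+z^{-1}$ and $\log w^\circ=0$. The next
proposition applies to every solution with these constants.

\begin{Proposition}
For $\lambda=z+z^{-1}$ we have $\xi^{0,0}=\frac1{z^2-1}$, $\xi^{1,0}=\frac z{z^2-1}$, and
\begin{equation}\label{sP1}
\e s^{0,k}=\sum_{d\ge0}\frac{(1-2dc_d)\,b_{k+2d}+d\,m_{k+2d-1}}{d!^2},\qquad
\e s^{1,k}=\sum_{d\ge0}\frac{m_{k+2d}-2c_d\,b_{k+2d+1}}{d!^2}.
\end{equation}
\end{Proposition}

\begin{proof}
For $g$ regular at $0$ and $\infty$, $\gamma_{0,0}(-\dd g)=g(\infty)-g(0)$, and $\gamma_{1,0}(-\dd g)$ is the coefficient of $z^{-1}$ in $g$
at $\infty$. This identifies $\xi^{0,0}$ and $\xi^{1,0}$. With $\theta=\dd z/z$, it follows that $\eta^{1,0}=-\nabla\theta$ and
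$\eta^{0,0}=-\frac12\nabla(\lambda\theta)$.

Let $a_p=\gamma_{0,p}(\theta)$, and let $e_p$ be the constant term of $\lambda^p/p!$. Thus $e_{2d}=d!^{-2}$, $e_{2d+1}=0$ and
$\gamma_{1,p}(\theta)=e_{p+1}$. The definitions give
\[
\gamma_{1,p}(\lambda\omega)=(p+2)\gamma_{1,p+1}(\omega),\qquad
\gamma_{0,p}(\lambda\omega)=(p+1)\gamma_{0,p+1}(\omega)+2\gamma_{1,p}(\omega).
\]
Apply $\gamma_{0,p-1}$, $p\ge2$, to the identity $\lambda\theta=\nabla((\lambda^2-4)\theta)$ and use~\eqref{ladder}. The result is
$p^2a_p+4pe_p=4a_{p-2}$. Since $a_0=a_1=0$, we get $a_{2d}=-2c_d/d!^2$ and $a_{2d+1}=0$. By~\eqref{ladder} again, for $p\ge1$,
\[
\gamma_{1,p}(\eta^{1,0})=e_p,\quad \gamma_{0,p}(\eta^{1,0})=a_{p-1},\quad
\gamma_{1,p}(\eta^{0,0})=\tfrac{p+1}2e_{p+1},\quad \gamma_{0,p}(\eta^{0,0})=\tfrac p2a_p+e_p .
\]
Together with $\gamma_{\beta,p+k}(\eta^{\alpha,k})=\gamma_{\beta,p}(\eta^{\alpha,0})$, this is~\eqref{sP1}.
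\end{proof}

For $(o,\vk)=(\infty,z^{-1})$ all $q_{kl}$ vanish, and Theorem~\ref{main} takes the following form.

\begin{Corollary}\label{corP1}
Let $F^{\bP^1}(\bs)$ be $\log Z^{\bP^1}$ with its affine-linear terms and its genus zero quadratic terms removed, written in the
variables~\eqref{sP1}. Put $p_k=kT_k$, and substitute for $s^{\alpha,k}$ the expansion of $(-\p_\lambda)^k\frac{z^\alpha}{z^2-1}$ at $\infty$, with
$z^{-j}$ replaced by $p_j$. For instance, $s^{0,0}=p_2+p_4+\cdots$ and $s^{1,0}=p_1+p_3+\cdots$. Then $\exp F^{\bP^1}$ becomes a KP
tau-function, from which $F^{\bP^1}$ can be recovered. The same holds for the reduced free energy of every solution of the ETH with
$v^\circ=0$ and $w^\circ=1$.
\end{Corollary}

\begin{Remark}
Formula~\eqref{sP1} is the known passage from descendant to ancestor variables for~$\bP^1$. For this one solution,
Corollary~\ref{corP1} can also be assembled from~\cite{ABDKS2,BN,DOSS}, so it provides a check on our conventions. The genus zero
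three-point ancestor invariants give
\[
F^{\bP^1}=\e\Bigl(\tfrac12(s^{0,0})^2s^{1,0}+\tfrac16(s^{1,0})^3\Bigr)+O(\e^2).
\]
By~\eqref{defK}, $z^{-n}\psi_n=1+\e\,\ell(n)+O(\e^2)$ at $\bs=0$, where
$\ell(n)=-\frac12(n-\xi^{0,0})^2\xi^{1,0}-\frac16(\xi^{1,0})^3$. One finds
\[
z\bigl(\ell(n+1)-\ell(n)\bigr)+z^{-1}\bigl(\ell(n-1)-\ell(n)\bigr)=-n-\tfrac12 .
\]
This is~\eqref{spectral} modulo $\e^2$ for $v=x+\e/2$ and $w=1$, as Proposition~\ref{forward} requires.
\end{Remark}

\end{document}
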